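\documentclass[10pt]{article}

\usepackage[british]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper,textwidth=6in,textheight=9in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\res}[2]{#1{\restriction_{#2}}}

\title{Reconstructing the topology on monoids and polymorphism clones\\ of structures with Ramsey expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
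We prove that every closed monoid or clone containing $\Aut(\Q,<)$, and in particular $\Pol(\Q,<)$, has automatic homeomorphicity. More generally, if $\Delta$ is homogeneous in a finite relational language, then the endomorphism monoids and polymorphism clones of all structures interpretable in $\Delta$ have automatic homeomorphicity if and only if $\Delta$ has an $\omega$-categorical Ramsey expansion. The small index property is not assumed. We also give an exact criterion for arbitrary $\omega$-categorical $\Delta$.
\end{abstract}

2020 Mathematics Subject Classification 08A35, 03C35, 54H15

keywords: automatic homeomorphicity, endomorphism, polymorphism clone, rationals, Ramsey expansion

\section{Introduction}
\label{sect:1}

For a countable structure $\Gamma$, let $\End(\Gamma)$ be its endomorphism monoid and $\Pol(\Gamma)$ its polymorphism clone. Following~\cite{BPP}, a closed transformation monoid or closed clone on a countable set has `automatic homeomorphicity' if every isomorphism from it onto another closed monoid or clone on a countable set is a homeomorphism. Behrisch, Truss and Vargas-Garc\'ia~\cite{BTV} established this for $\End(\Q,<)$, $\End(\Q,\le)$ and $\Pol(\Q,\le)$, and left the case of $\Pol(\Q,<)$ open. We show that it holds for \emph{every} closed monoid and clone containing $\Aut(\Q,<)$, and we determine which structures can replace $(\Q,<)$ in this kind of statement. Call $\Delta$ \emph{finitely homogeneous} if it is countable and homogeneous in a finite relational language. Our main result for such $\Delta$ is that $\End(\Gamma)$ and $\Pol(\Gamma)$ have automatic homeomorphicity for all $\Gamma$ interpretable in $\Delta$ \emph{if and only if} $\Delta$ has an $\omega$-categorical Ramsey expansion. For arbitrary $\omega$-categorical $\Delta$ the same equivalence holds once we require in addition that there be only finitely many types of canonical maps in each arity (Theorem~\ref{5.3}).

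Earlier results mostly concern particular structures or particular kinds of monoid. The method of gate coverings of~\cite{BPP} deals with the polymorphism clone of the random graph, among others, and was developed further by Pech and Pech~\cite{Pech}. Truss and Vargas-Garc\'ia~\cite{TV} treated the betweenness, circular and separation relations on $\Q$. A preprint of Barham~\cite{Barham} states automatic homeomorphicity for a family of clones including $\Pol(\Q,<)$. The later paper~\cite{BV}, which proves it for $\Pol(\Q,<)$ relative to a restricted class of target clones, nevertheless records the unrestricted problem as open, and we make no use of~\cite{Barham}. Several endomorphism monoids, including $\End(\Q,\le)$, are known to have a unique Polish topology~\cite{EJMMMP,PS}. The most general previous result that we know is due to Marimon and Pinsker~\cite{MP}: if the automorphism group of a countable saturated structure has automatic homeomorphicity, then so does its monoid of elementary embeddings. Some hypothesis is certainly needed for general endomorphism monoids, since there are $\omega$-categorical counterexamples~\cite{BPP,MP}.

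The usual route, taken in~\cite{BPP,BTV,MP}, starts from a reconstruction theorem for the automorphism group $G$, such as the small index property. We instead obtain continuity on $G$ from the monoid $\ol G$, its closure. That $\ol G$ can be used in this way goes back to Lascar~\cite{Lascar}, who considered isomorphisms between the monoids of two $G$-finite $\omega$-categorical structures. In our setting nothing is known about the target except that it is closed.

In section~\ref{sect:2} we introduce the hypothesis on $G$, which we call `canonical finiteness'. In section~\ref{sect:3} we show that, under this hypothesis, an action of a closed monoid or clone containing $G$ on a countable set is continuous precisely when the members of $\ol G$ act injectively. There are two ingredients. The first is a tree argument which uses extreme amenability to produce finite supports. The second is a version, with constants, of the `cognacy' argument by which Karl and Pinsker~\cite{KP} recently proved that homomorphisms to the clone of projections are continuous for reducts of finitely homogeneous Ramsey structures. Their work is the closest to ours in method, and their continuity theorem is a special case of Theorem~\ref{3.3}.

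In section~\ref{sect:4} we show that $\ol G$ does act injectively when the action is faithful and has closed image. We also give a short proof that continuous isomorphisms are open, for all $\omega$-categorical structures. In the final section we prove the converse, by building a discontinuous isomorphism whenever canonical finiteness fails.

We end the introduction with some conventions. Countable sets may be finite, and are discrete; sets of functions carry the topology of pointwise convergence. This topology is metrizable and makes composition jointly continuous. We write $\Sym(A)$, $\Tr(A)$ and $\mathcal O_A$ for the symmetric group, the full transformation monoid and the full clone on $A$. A group, monoid or clone is \emph{closed} if it is closed in the corresponding one of these. If $C$ is a clone then $C^{(n)}$ is its $n$-ary part; a monoid $C$ is treated as having the single part $C^{(1)}=C$. Nullary operations, if admitted, form a discrete clopen set and can be ignored. An \emph{action} of $C$ on $\Omega$ is a homomorphism $\theta$ into $\Tr(\Omega)$ or $\mathcal O_\Omega$, as appropriate, and for unary $e$ we abbreviate $\theta(e)(x)$ to $e\cdot x$. Interpretations and reducts are first-order.

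\section{Preliminary results for oligomorphic groups}
\label{sect:2}

Throughout, $A$ is a countable set. A group $G\le\Sym(A)$ is \emph{oligomorphic} if it has finitely many orbits on each $A^n$. By the Ryll-Nardzewski theorem, the closed oligomorphic groups are the automorphism groups of the $\omega$-categorical structures, and in such a structure the invariant relations are the definable ones. The closure $\ol G$ of $G$ in $\Tr(A)$ is a monoid of injections. For finite $B\subseteq A$, the pointwise stabilizer $G_B$ is again oligomorphic, and its closure, written $\ol G_B$, consists of the members of $\ol G$ fixing $B$ pointwise.

Let $I$ be countable. The \emph{$G$-type} $[t]$ of $t\in A^I$ is the closure of its orbit $Gt$. Thus $[s]=[t]$ if and only if $\res sJ$ and $\res tJ$ lie in the same $G$-orbit for every finite $J\subseteq I$. We topologize the set of types as a subspace of the product of the finite sets $A^J/G$, so that $[t_k]\to[t]$ if and only if $g_kt_k\to t$ for some $g_k\in G$. The following facts are standard (see~\cite{BPcan}).

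\begin{lemma}\label{2.1}
Let $G$ be oligomorphic, and let $t_0,t_1,\ldots\in A^I$.
\begin{enumerate}[\upshape(i)]
\item After passing to a subsequence, there are $g_k\in G$ such that $(g_kt_k)$ converges in $A^I$.
\item If the $t_k$ all have the same $G$-type, there are $u_k\in\ol G$ such that $u_kt_k$ is independent of $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $I$ as the union of finite sets $I_0\subseteq I_1\subseteq\cdots$. By a diagonal argument we may suppose that $\res{t_k}{I_k}$ and $\res{t_{k+1}}{I_k}$ lie in the same orbit for every $k$. Now choose the $g_k$ recursively so that $g_{k+1}t_{k+1}$ agrees with $g_kt_k$ on $I_k$.

(ii) Choose $g_{k,l}\in G$ with $g_{k,l}t_k\to t_0$ as $l\to\infty$, and with $g_{0,l}=\id$. For each $l$, regard $(g_{k,l})_{k\in\N}$ as a point of $A^{\N\times A}$. By (i), along a subsequence of the indices $l$, there are $h_l\in G$ such that $h_lg_{k,l}\to u_k\in\ol G$ for every $k$. Then $u_kt_k=\lim_l h_l(g_{k,l}t_k)=u_0t_0$.
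\end{proof}

By (i), the space of types is compact, and a closed $G$-invariant subset of $A^I$ is the union of a closed set of types. We shall mainly apply this to the space $\F^{n,m}$ of all maps $A^n\to A^m$, where $n,m\ge1$ and $I=A^n\times\{1,\ldots,m\}$. Its space of $G$-types is written $\X^{n,m}_G$. For $t\in\F^{n,m}$ and $u,e\in\Tr(A)$ we form $ute\in\F^{n,m}$ by applying $e$ and $u$ coordinatewise. Any group $H\le\Sym(A)$ acts on $\X^{n,m}_G$ by $h[t]=[th^{-1}]$. This action is continuous, since a basic clopen set depends on only finitely many arguments of $t$. The fixed points are the types of the maps which are \emph{canonical} from $H$, acting diagonally on $A^n$, to $G$, in the sense of~\cite{BPT,BPcan}.

An \emph{$H$-flow} is a non-empty compact Hausdorff space with a continuous action of $H$, and $H$ is \emph{extremely amenable} if every $H$-flow has a fixed point. This property passes to open subgroups~\cite{BPT}, so in particular to the groups $H_B$. We call an $\omega$-categorical structure \emph{Ramsey} if its automorphism group is extremely amenable. By~\cite{KPT}, this says that its finite substructures have the Ramsey property for embeddings, once all orbits on tuples have been named.

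We say that a closed oligomorphic group $G$ is \emph{canonically finite} if it has a closed, oligomorphic, extremely amenable subgroup $H$ which has only finitely many fixed points in $\X^{n,m}_G$ for all $n$ and $m$. Such an $H$ is called a \emph{witness}. In the finitely homogeneous case the condition on fixed points comes for free.

\begin{lemma}\label{2.2}
If $\Delta$ is finitely homogeneous, then $G=\Aut(\Delta)$ is canonically finite if and only if $\Delta$ has an $\omega$-categorical Ramsey expansion.
\end{lemma}
\begin{proof}
The automorphism groups of the $\omega$-categorical Ramsey expansions of $\Delta$ are the closed, oligomorphic, extremely amenable subgroups of $G$. We show that any such subgroup $H$ is a witness. Let $r\ge2$ bound the arities of the relations of $\Delta$. By homogeneity, the type of $t\in\F^{n,m}$ is determined by the function taking $(a_1,\ldots,a_r)\in(A^n)^r$ to the $G$-orbit of $(t(a_1),\ldots,t(a_r))$. If $H$ fixes $[t]$, this function is constant on $H$-orbits, and so there are only finitely many possibilities for it.
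\end{proof}

Next we check that canonical finiteness survives the naming of constants, and then that it survives interpretations.

\begin{lemma}\label{2.3}
Let $H$ be a witness for $G$, and let $B,S\subseteq A$ be finite. Then $H_B$ has only finitely many fixed points in each $\X^{n,m}_{G_S}$. In particular, $H_B$ is a witness for $G_B$.
\end{lemma}
\begin{proof}
Appending to $t$ a constant tuple enumerating $S$ gives an $H_B$-equivariant injection of $\X^{n,m}_{G_S}$ into $\X^{n,m+|S|}_G$. So we may assume that $S=\emptyset$.

Let $b\in A^r$ enumerate $B$, and let $p=[t]\in\X^{n,m}_G$ be fixed by $H_B$. Let $P_p$ be the set of all $\tilde t\in\F^{r+n,m}$ such that, for every $h\in H$, the map $a\mapsto\tilde t(hb,ha)$ has type $p$. To see that $P_p\neq\emptyset$, choose for each $c\in Hb$ some $h_c\in H$ with $h_cb=c$, and put $\tilde t(c,a)=t(h_c^{-1}a)$, defining $\tilde t$ arbitrarily elsewhere. Then $\tilde t(hb,ha)=t(h_{hb}^{-1}ha)$, where $h_{hb}^{-1}h\in H_B$, so $\tilde t\in P_p$.

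The set $P_p$ is closed, and is invariant under composition with $G$ on the left and $H$ on the right. The types of its members therefore form an $H$-flow, which has a fixed point. As the sets $P_p$ are pairwise disjoint, and $H$ has finitely many fixed points in $\X^{r+n,m}_G$, there are only finitely many $p$.
\end{proof}

\begin{lemma}\label{2.4}
If $\Aut(\Delta)$ is canonically finite and $\Gamma$ is interpretable in $\Delta$ with finitely many parameters, then $\Aut(\Gamma)$ is canonically finite.
\end{lemma}
\begin{proof}
By Lemma~\ref{2.3} we may assume that there are no parameters. Let $H$ be a witness for $G=\Aut(\Delta)$, and let $D$ be the domain of $\Gamma$. The interpretation provides a $G$-invariant set $\tilde D\subseteq A^d$, a surjection $\pi\colon\tilde D\to D$, and a continuous homomorphism $\rho\colon G\to G'=\Aut(\Gamma)$ such that $\pi(ga)=\rho(g)\pi(a)$. The closure $H'$ of $\rho(H)$ in $G'$ is oligomorphic and extremely amenable.

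For each $H'$-fixed point $p$ of $\X^{n,m}_{G'}$, let $P_p$ be the set of all $\tilde t\in\F^{dn,dm}$ which map $\tilde D^n$ into $\tilde D^m$ and induce, via $\pi$, a map $D^n\to D^m$ of type $p$. These sets are non-empty, closed, pairwise disjoint, and invariant under $G$ on the left and $H$ on the right. As before, each contains a map whose type is fixed by $H$, so there are finitely many of them. Hence $H'$ is a witness for $G'$.
\end{proof}

\section{Main technical lemmas for $\ol G$}
\label{sect:3}

The goal of this section is to show that an action is continuous provided that $\ol G$ acts by injections. The first lemma takes the place of the small index property. As in many proofs of that property, we compare a binary tree with a countable set. The branches of the tree are infinite products, which need not be surjective, and this is why we work in the monoid.

\begin{lemma}\label{3.1}
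Let $H\le\Sym(A)$ be oligomorphic and extremely amenable, and suppose that $\ol H$ acts by injections on a countable set $\Omega$. Then for every $x\in\Omega$ there is a finite $B\subseteq A$ such that $\ol H_B$ fixes $x$.
\end{lemma}
\begin{proof}
We view pairs of members of $\ol H$ as points of $\F^{1,2}$. If $(u,v)$ and $(u',v')$ have the same $H$-type, then by Lemma~\ref{2.1}(ii) there are $w,w'\in\ol H$ with $wu=w'u'$ and $wv=w'v'$. Since $w$ and $w'$ act injectively,
\begin{equation}\label{eq:type}
u\cdot x=v\cdot x\iff u'\cdot x=v'\cdot x.
\end{equation}

Write $A$ as the union of finite sets $B_0\subseteq B_1\subseteq\cdots$. For each $n$, consider the pairs $(u,v)$ of members of $\ol H$ which agree on $B_n$. Their $H$-types form a non-empty compact space, on which $H_{B_n}$ acts continuously through the \emph{second} coordinate alone, by $h[(u,v)]=[(u,vh^{-1})]$. Let $[(u_n,v_n)]$ be a fixed point. Multiplying on the left by a member of $H$, we may assume that $u_n,v_n\in\ol H_{B_n}$. Since types are closed sets, $(u_n,v_nh)$ has the same type as $(u_n,v_n)$ for all $h\in\ol H_{B_n}$. It follows that
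\begin{equation}\label{eq:free}
[(u_nd,v_nh)]=[(u_nd,v_n)]\qquad\text{for all }d,h\in\ol H_{B_n}.
\end{equation}

For $\eta\in\{0,1\}^\N$ let $e_\eta=\lim_{k}w_0w_1\cdots w_k$, where $w_i=u_i$ if $\eta(i)=0$ and $w_i=v_i$ if $\eta(i)=1$. The limit exists in $\ol H$, because $w_i$ fixes $B_i$ pointwise. As $\Omega$ is countable, there are $\eta\ne\nu$ with $e_\eta\cdot x=e_\nu\cdot x$. Let $n$ be the first place at which they differ, say with $\eta(n)=0$. Then $e_\eta=cu_nd$ and $e_\nu=cv_nd'$, where $c\in\ol H$ is the common initial product, and the tails $d,d'$ lie in $\ol H_{B_n}$. Since $c$ acts injectively, $u_nd\cdot x=v_nd'\cdot x$. By~\eqref{eq:type} and~\eqref{eq:free}, we deduce that $u_nd\cdot x=v_nh\cdot x$ for \emph{every} $h\in\ol H_{B_n}$. Comparing with the case $h=\id$ gives $v_nh\cdot x=v_n\cdot x$, and so $h\cdot x=x$.
\end{proof}

The next lemma says that suitably invariant sets of maps are automatically open, with no assumption of measurability. Its proof follows the cognacy argument of Karl and Pinsker~\cite{KP}. We allow different groups on the two sides, so that constants can be accommodated.

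\begin{lemma}\label{3.2}
Let $L,R\le\Sym(A)$ be oligomorphic, and suppose that $R$ is extremely amenable and has only finitely many fixed points in $\X^{n,m}_L$. Let $P\subseteq\F^{n,m}$ be a closed set with $LPR\subseteq P$, and let $Z\subseteq P$ satisfy
\[
ute\in Z\iff t\in Z\qquad\text{for all }u\in\ol L,\ t\in P,\ e\in\ol R.
\]
Then $Z$ is open in $P$.
\end{lemma}
\begin{proof}
We first prove the following.
\begin{quote}
$(*)$\quad If $t_k\in P$, $\alpha_k\in L$ and $\beta_k\in R$ satisfy $t_k\to t$ and $\alpha_kt_k\beta_k\to s$, then $t\in Z\Leftrightarrow s\in Z$.
\end{quote}
We pass to subsequences freely. Applying Lemma~\ref{2.1}(i) to $R$ and the pairs $(\id,\beta_k)$, we find $\delta_k\in R$ with $\delta_k\to e$ and $\delta_k\beta_k\to e'$, where $e,e'\in\ol R$. Applying it to $L$ and the triples $(t_k\delta_k^{-1},\id,\alpha_k^{-1})$, we find $\gamma_k\in L$ such that
\[
\gamma_kt_k\delta_k^{-1}\to w\in P,\qquad \gamma_k\to u\in\ol L,\qquad \gamma_k\alpha_k^{-1}\to u'\in\ol L.
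\]
By joint continuity of composition,
\[
we=\lim\gamma_kt_k=ut\qquad\text{and}\qquad
we'=\lim\gamma_kt_k\beta_k=\lim(\gamma_k\alpha_k^{-1})(\alpha_kt_k\beta_k)=u's.
\]
Hence $t\in Z\Leftrightarrow w\in Z\Leftrightarrow s\in Z$, which proves $(*)$.

Now suppose for a contradiction that $t_k\to t$, where $t_k\in P\setminus Z$ and $t\in Z$. Let $P_k$ be the closure of $Lt_kR$. By $(*)$, applied to a constant sequence, $P_k$ is disjoint from $Z$. The $L$-types of the members of $P_k$ form an $R$-flow, which has a fixed point. There are only finitely many candidates for this fixed point, so we may assume that it is the same, say $[s]$, for all $k$. Then $s$ lies in every $P_k$. In particular $s\notin Z$, and we can choose $\alpha_k\in L$ and $\beta_k\in R$ with $\alpha_kt_k\beta_k\to s$. But now $(*)$ gives $s\in Z$.
\end{proof}

We combine the two lemmas, using the second one twice.

\begin{theorem}\label{3.3}
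Let $C$ be a closed monoid or clone containing a canonically finite group $G$. An action $\theta$ of $C$ on a countable set $\Omega$ is continuous if and only if $\theta(e)$ is injective for every $e\in\ol G$.
\end{theorem}
\begin{proof}
If $\theta$ is continuous and $e\in\ol G$, then $\theta(e)$ is a limit of permutations, so is injective. For the converse, let $H$ be a witness for $G$.

We first show that each $x\in\Omega$ is fixed by $\ol G_S$ for some finite $S$. By Lemma~\ref{3.1}, $x$ is fixed by some $\ol H_B$. Let
\[
P=\ol G\times\ol G\subseteq\F^{1,2},\qquad Z=\{(u,v)\in P\colon u\cdot x=v\cdot x\}.
\]
For $w\in\ol G$ and $e\in\ol H_B$ we have $(wue,wve)\in Z\Leftrightarrow(u,v)\in Z$, because $e$ fixes $x$ and $w$ acts injectively. By Lemma~\ref{2.3}, we may apply Lemma~\ref{3.2} with $L=G$ and $R=H_B$, so $Z$ is open in $P$. As $(\id,\id)\in Z$, there is a finite $S$ such that $(\id,v)\in Z$ for all $v\in\ol G_S$, as required.

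Now let $x_1,\ldots,x_n,y\in\Omega$, and choose a finite $S$ such that $\ol G_S$ fixes all these points. This time let
\[
P=C^{(n)}\subseteq\F^{n,1},\qquad Z=\{f\in P\colon\theta(f)(x_1,\ldots,x_n)=y\}.
\]
For $u\in\ol G_S$ and $e\in\ol H_S$,
\[
\theta(ufe)(x_1,\ldots,x_n)=u\cdot\theta(f)(e\cdot x_1,\ldots,e\cdot x_n)=u\cdot\theta(f)(x_1,\ldots,x_n).
\]
Since $u$ acts injectively and fixes $y$, this equals $y$ if and only if $f\in Z$. By Lemmas~\ref{2.3} and~\ref{3.2}, with $L=G_S$ and $R=H_S$, the set $Z$ is open. Thus the preimage under $\theta$ of every sub-basic open set is open.
\end{proof}

The injectivity condition is a genuine restriction. For instance, $\End(\Q,<)$ acts discontinuously on $\{0,1\}$, with the automorphisms acting as the identity and all other maps as the constant $0$.

\section{Automatic homeomorphicity of $\End(\Gamma)$ and $\Pol(\Gamma)$}
\label{sect:4}

Two tasks remain. We have to verify the injectivity condition for an isomorphism onto a closed monoid or clone, and we have to prove openness. For the first, we pass to a quotient of $\Omega$ on which injectivity holds by construction, and then show that nothing has been lost.

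\begin{lemma}\label{4.1}
Let $C$ be a closed monoid or clone on $A$ containing a canonically finite group $G$, and let $\theta$ be an isomorphism from $C$ onto a closed monoid or clone $C'$ on a countable set $\Omega$. Then $\theta(e)$ is injective for every $e\in\ol G$.
\end{lemma}
\begin{proof}
Let $U$ be the group of invertible members of $C^{(1)}$, and let $N=\ol U$. Then $U$ is oligomorphic and $\ol G\subseteq N\subseteq C^{(1)}$. All members of $N$ have the same $U$-type, so by Lemma~\ref{2.1}(ii) any countably many of them have a common left multiple in $N$.

For $x,y\in\Omega$, write $x\sim y$ if $u\cdot x=u\cdot y$ for some $u\in N$. Choose one such $u$ for each of the countably many pairs $x\sim y$, and let $w\in N$ be a common left multiple of the chosen maps. Then
\begin{equation}\label{eq:w}
x\sim y\iff w\cdot x=w\cdot y,
\end{equation}
so $\sim$ is an equivalence relation. Let $e\in N$. Clearly $e\cdot x\sim e\cdot y$ implies $x\sim y$. Conversely, there are $v,v'\in N$ with $ve=v'w$, so $x\sim y$ implies $ve\cdot x=ve\cdot y$, and hence $e\cdot x\sim e\cdot y$. Therefore $N$ acts on $\Omega/{\sim}$ by injections. As $N$ is a closed monoid containing $G$, this action is continuous by Theorem~\ref{3.3}.

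We deduce the following.
\begin{quote}
$(\dagger)$\quad If $e_k\to e$ in $N$, and $\theta(e_k)\to\theta(f)$ where $f\in C^{(1)}$, then $f=e$.
\end{quote}
Indeed, for each $x\in\Omega$ and all large $k$ we have $f\cdot x=e_k\cdot x\sim e\cdot x$. By~\eqref{eq:w}, $\theta(wf)=\theta(we)$. Hence $wf=we$, and since $w$ is an injection of $A$, it follows that $f=e$.

Now $\theta(U)$ is the group of invertible members of the closed monoid $C'^{(1)}$. So $U$ and $\theta(U)$ are closed in $\Sym(A)$ and $\Sym(\Omega)$ respectively, and are Polish groups. By $(\dagger)$, the graph of $\res\theta U$ is a closed subgroup of $U\times\theta(U)$. Its projection to $U$ is a continuous bijective homomorphism of Polish groups, and any such map is a homeomorphism~\cite[Theorem~1.2.6]{BK}. Thus $\res\theta U$ is continuous.

Finally let $e\in\ol G$, and choose $g_k\in G$ with $g_k\to e$. For each $x\in\Omega$, the stabilizer of $x$ in $U$ is open, so contains $g_l^{-1}g_k$ for all large $k$ and $l$. Hence $(\theta(g_k))$ converges in $\Tr(\Omega)$. Since $C'$ is closed, the limit is $\theta(f)$ for some $f\in C^{(1)}$, and $f=e$ by $(\dagger)$. So $\theta(e)$ is a limit of permutations, and is injective.
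\end{proof}

Openness requires no Ramsey hypothesis. It was previously obtained under additional assumptions, for instance in~\cite{BPP}, and for monoids of elementary embeddings in~\cite{NGMP}.

\begin{lemma}\label{4.2}
Let $C$ be a closed monoid or clone containing an oligomorphic group $G$. Then every continuous injective action $\theta$ of $C$ on a countable set is a homeomorphism onto its image.
\end{lemma}
\begin{proof}
If not, there are $f,f_k\in C^{(n)}$ and $a\in A^n$ such that $\theta(f_k)\to\theta(f)$, but $f_k(a)\neq f(a)$ for all $k$. Apply Lemma~\ref{2.1}(i) to the pairs $(f_k,\id)$. Along a subsequence, there are $g_k\in G$ with $g_kf_k\to f'\in C^{(n)}$ and $g_k\to u\in\ol G$. By continuity,
\[
\theta(f')=\lim\theta(g_k)\theta(f_k)=\theta(u)\theta(f)=\theta(uf),
\]
so $f'=uf$. For large $k$ this gives $g_k(f_k(a))=f'(a)=u(f(a))=g_k(f(a))$, whence $f_k(a)=f(a)$, a contradiction.
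\end{proof}

In particular, automatic continuity implies automatic homeomorphicity for the endomorphism monoid of any $\omega$-categorical structure. This implication is marked as open in~\cite[Figure~1]{MP}.

\begin{theorem}\label{4.3}
Every closed monoid or clone containing a canonically finite group has automatic homeomorphicity; that is, each isomorphism from it onto a closed monoid or clone on a countable set is a homeomorphism.
\end{theorem}
\begin{proof}
Such an isomorphism is continuous by Lemma~\ref{4.1} and Theorem~\ref{3.3}, and is then a homeomorphism by Lemma~\ref{4.2}.
\end{proof}

Together with Lemmas~\ref{2.2} and~\ref{2.4}, this gives the following.

\begin{corollary}\label{4.4}
Let $\Delta$ be finitely homogeneous with an $\omega$-categorical Ramsey expansion, and let $\Gamma$ be interpretable in $\Delta$ with finitely many parameters. Then every closed monoid or clone containing $\Aut(\Gamma)$ has automatic homeomorphicity. In particular, this holds for $\End(\Gamma)$, for $\Pol(\Gamma)$, and for the monoids of embeddings and of elementary embeddings of $\Gamma$.
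\end{corollary}

Since $\Aut(\Q,<)$ is extremely amenable~\cite{Pestov}, we may take $\Delta=\Gamma=(\Q,<)$.

\begin{corollary}\label{4.5}
Every closed monoid or clone containing $\Aut(\Q,<)$ has automatic homeomorphicity. In particular $\Pol(\Q,<)$ does, as do the endomorphism monoid and the polymorphism clone of every reduct of $(\Q,<)$.
\end{corollary}

Corollary~\ref{4.4} applies equally when $\Delta$ is the random graph, a Henson graph, a random hypergraph, or the random partial order~\cite{KPT,HN}, or indeed any homogeneous directed graph~\cite{JLNW}. Recall also that two $\omega$-categorical structures are primitive positive bi-interpretable if and only if their polymorphism clones are isomorphic as topological clones~\cite{BPbirk}. So each $\Gamma$ as in Corollary~\ref{4.4} is determined among $\omega$-categorical structures, up to primitive positive bi-interpretability, by the abstract clone $\Pol(\Gamma)$.

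\section{Necessity of canonical finiteness}
\label{sect:5}

In this section $\Delta$ is an $\omega$-categorical structure on $A$ whose automorphism group $G$ is \emph{not} canonically finite. Then $A$ is infinite, since otherwise the trivial group would be a witness. We shall construct a structure interpretable in $\Delta$ for which automatic homeomorphicity fails.

Call a sequence $P_0,P_1,\ldots$ of non-empty closed subsets of a space \emph{separated} if each $P_j$ is disjoint from the closure of $\bigcup_{k>j}P_k$. Preimages under a continuous surjection preserve this property.

We need two facts about the universal minimal flow $\mathcal M$ of $G$. The first is that $\mathcal M$ is zero-dimensional~\cite{Pestov,Zucker}. The second is that if $\mathcal M$ is metrizable, then it is the completion of $G/H$ for some closed, co-precompact, extremely amenable subgroup $H$. This is due to Zucker~\cite{Zucker}; see also~\cite{MNT} and~\cite[Theorem~1.1]{BMT}. Co-precompactness says here that each $G$-orbit on tuples splits into finitely many $H$-orbits, so $H$ is oligomorphic. Moreover, if $H$ fixes a point $p$ of a $G$-flow, then $gH\mapsto gp$ extends to a continuous equivariant map on $\mathcal M$, so the orbit closure of $p$ is minimal.

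\begin{lemma}\label{5.1}
For some $n$ and $m$ there is a separated sequence $(P_k)$ in $\F^{n,m}$ such that $GP_kG=P_k$ for all $k$.
\end{lemma}
\begin{proof}
It suffices to find a $G$-flow $Y$ with a separated sequence of subflows $Y_k$, and a continuous surjection $\varphi\colon\F^{n,m}\to Y$ such that $\varphi(gth)=h^{-1}\varphi(t)$ for $g,h\in G$. We can then put $P_k=\varphi^{-1}(Y_k)$. There are two cases.

\medskip\noindent
\emph{Case 1: $\mathcal M$ is not metrizable.} Then $\mathcal M$ has uncountably many clopen subsets. By compactness, each of them is invariant under the stabilizer $G_a$ of some finite tuple $a$. So for some $n\ge1$ and $a\in A^n$ the Boolean algebra of $G_a$-invariant clopen sets is infinite, and it contains a strictly decreasing sequence $W_0\supsetneq W_1\supsetneq\cdots$. For $b=ga$ in the orbit $Ga$, the set $W_j^b=gW_j$ depends only on $b$ and $j$. Let $Y$ be the $G$-flow of all subsets of $A^n$, and define $S_j\colon\mathcal M\to Y$ by
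\[
S_j(z)=\{b\in Ga\colon z\in W_j^b\}.
\]
This map is continuous and equivariant, so its image $Y_j$ is a minimal subflow of $Y$.

Fix $j$. By minimality and compactness, finitely many translates of the non-empty open set $W_j\setminus W_{j+1}$ cover $\mathcal M$. Hence there is a finite $Q\subseteq Ga$ which meets $S_j(z)\setminus S_{j+1}(z)$ for every $z$. Let $\mu=\max_z|Q\cap S_j(z)|$. For $k>j$ we have $S_k(z)\subseteq S_{j+1}(z)\subseteq S_j(z)$, and so $|Q\cap S_k(z)|<\mu$ for every $z$. Thus the closure of $\bigcup_{k>j}Y_k$ lies in the closed set $\{S\in Y\colon|Q\cap S|<\mu\}$, whereas $Y_j$ does not. That closure is invariant and $Y_j$ is minimal, so they are disjoint. Hence $(Y_k)$ is separated. Finally take $m=2$, and let $\varphi(t)$ be the set of $b\in A^n$ for which the two coordinates of $t(b)$ are equal.

\medskip\noindent
\emph{Case 2: $\mathcal M$ is metrizable.} Let $H$ be as described above. It is not a witness, so it has infinitely many fixed points in some $\X=\X^{n,l}_G$. By compactness, there are $H$-fixed points $p_k\neq p$ with $p_k\to p$. Let $Y=\X\times\X$, and let $Y_k$ be the $G$-orbit closure of $(p_k,p)$. Then $Y_k$ is minimal and is not contained in the diagonal of $Y$, so it is disjoint from the diagonal.

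For a finite tuple $J$ of members of $A^n$, let $V_J$ be the clopen set of all $([t],[t'])\in Y$ such that $t(J)$ and $t'(J)$ lie in the same $G$-orbit. The sets $V_J$ are directed downwards and their intersection is the diagonal, so by compactness each $Y_j$ is disjoint from some $V_J$. On the other hand, each $V_J$ contains $Y_k$ for all large $k$. To see this, let $J_1,\ldots,J_r$ represent the $H$-orbits on $GJ$. For large $k$, the point $(p_k,p)$ lies in $V_{J_1}\cap\dots\cap V_{J_r}$. Being fixed by $H$, it then lies in $V_{gJ}$ for every $g\in G$, and this says that its $G$-orbit is contained in $V_J$. It follows that some subsequence of $(Y_k)$ is separated. Finally take $m=2l$, and let $\varphi(t,t')=([t],[t'])$ for $t,t'\in\F^{n,l}$.
\end{proof}

We now turn the members of the sets $P_k$ into endomorphisms, in such a way that the product of any two of them is constant. This leaves us free to record the index $k$ in a new action. For a transformation monoid $T$, write $\langle T\rangle$ for the clone that it generates, which consists of the maps $f\circ\pi_i^{(r)}$ with $f\in T$ and $\pi_i^{(r)}$ a projection. If $T$ is closed then so is $\langle T\rangle$~\cite[Lemma~6.1]{BTV}.

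\begin{lemma}\label{5.2}
There is a structure $\Gamma$, interpretable in $\Delta$ without parameters, such that neither $\End(\Gamma)$ nor $\Pol(\Gamma)$ has automatic homeomorphicity. If $\Delta$ is finitely homogeneous, then $\Gamma$ is a reduct of a finitely homogeneous structure.
\end{lemma}
\begin{proof}
Take $(P_k)$ as in Lemma~\ref{5.1}, and let $P_\infty$ be the intersection over all $j$ of the closures of the sets $\bigcup_{k>j}P_k$. The sets $P_k$, for $k\in\N\cup\{\infty\}$, are closed, pairwise disjoint, and invariant under composition with $\ol G$ on either side. Their union $P$ is closed. By Lemma~\ref{2.1}(i) there are $k_0<k_1<\cdots$ in $\N$ and $t_i\in P_{k_i}$ such that $(t_i)$ converges, and the limit $t_\infty$ lies in $P_\infty$.

Let $D$ be the disjoint union of a copy $D_1$ of $A^n$, a copy $D_2$ of $A^m$, and a point $o$. Let $T\subseteq\Tr(D)$ consist of the following maps:
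\begin{enumerate}[(1)]
\item for each $e\in\ol G$, the map $\hat e$ which acts coordinatewise on $D_1$ and $D_2$, and fixes $o$;
\item for each $t\in P$, the map $t^*$ which sends $D_1$ to $D_2$ by $t$, and sends all other points to $o$;
\item the constant map $c$ with value $o$.
\end{enumerate}
We have $\hat et^*=(et)^*$, $t^*\hat e=(te)^*$ and $s^*t^*=c$, and $c$ is a zero element. So $T$ is a monoid, and it is closed, being the union of three closed sets. Let $\Gamma$ be the structure on $D$ whose relations are all those preserved by $\langle T\rangle$. Then $\Pol(\Gamma)=\langle T\rangle$ and $\End(\Gamma)=T$. The set $D$ can be coded as a definable quotient of a definable subset of a power of $A$, using equalities between extra coordinates to label the three parts. The relations of $\Gamma$ are invariant under $\hat G=\{\hat g\colon g\in G\}$, so $\Gamma$ is interpretable in $\Delta$.

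Form $\Omega$ by adding to $D$ new points $x$ and $y_k$, for $k\in\N\cup\{\infty\}$. Extend each $f\in T$ to $\theta(f)\in\Tr(\Omega)$ as follows. The map $\theta(\hat e)$ fixes all the new points. For $t\in P_k$, the map $\theta(t^*)$ sends $x$ to $y_k$ and every $y_j$ to $o$. The map $\theta(c)$ is constant with value $o$. Since each $P_k$ is invariant under $\ol G$ on both sides, the multiplication rules above are respected, and $\theta$ is an injective monoid homomorphism. Its image is closed: the value at $x$ divides $\theta(T)$ into the pieces $\{\theta(\hat e)\colon e\in\ol G\}$, $\{\theta(t^*)\colon t\in P_k\}$ and $\{\theta(c)\}$, each of which is closed, and the value at $x$ is eventually constant along any convergent sequence. However, $t_i^*\to t_\infty^*$, while $t_i^*\cdot x=y_{k_i}\neq y_\infty=t_\infty^*\cdot x$ for all $i$. So $\theta$ is not continuous.

The only constant maps in $T$ and $\theta(T)$ are $c$ and $\theta(c)$. Therefore $f\circ\pi_i^{(r)}\mapsto\theta(f)\circ\pi_i^{(r)}$ is a well-defined isomorphism from $\langle T\rangle$ onto the closed clone $\langle\theta(T)\rangle$, and it too is discontinuous.

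Suppose lastly that $\Delta$ is finitely homogeneous, and let $r\ge2$ bound the arities of its relations. Let $\hat\Delta$ be the structure on $D$ whose relations are the finitely many $\hat G$-orbits on $D^r$. An isomorphism between finite substructures of $\hat\Delta$ induces a well-defined partial isomorphism of $\Delta$ on the coordinates of the points involved, and so extends to a member of $\hat G$. Hence $\hat\Delta$ is finitely homogeneous, and $\hat G$ is dense in its automorphism group. It follows that $\Gamma$ is a reduct of $\hat\Delta$.
\end{proof}

We can now drop the standing assumption of this section and state the full result.

\begin{theorem}\label{5.3}
For a countable $\omega$-categorical structure $\Delta$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\End(\Gamma)$ has automatic homeomorphicity for every $\Gamma$ interpretable in $\Delta$.
\item $\Pol(\Gamma)$ has automatic homeomorphicity for every $\Gamma$ interpretable in $\Delta$.
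\item $\Aut(\Delta)$ is canonically finite.
\end{enumerate}
It makes no difference whether the interpretations may use finitely many parameters. If $\Delta$ is finitely homogeneous, these conditions hold if and only if $\Delta$ has an $\omega$-categorical Ramsey expansion.
\end{theorem}
\begin{proof}
By Lemma~\ref{2.4} and Theorem~\ref{4.3}, (iii) implies (i) and (ii), even with parameters. By Lemma~\ref{5.2}, each of (i) and (ii) implies (iii), even without parameters. The last assertion is Lemma~\ref{2.2}.
\end{proof}

For general $\omega$-categorical structures, either part of the definition of canonical finiteness can fail. There are structures with no $\omega$-categorical Ramsey expansion~\cite{EHN}, even ones whose automorphism group has ample generics~\cite[Theorem~5.10]{BHJN}. For the other part, let $\Delta$ be the generic linearly ordered set carrying a $k$-uniform hypergraph for each $k\ge2$. This is $\omega$-categorical, and is Ramsey by the Ne\v set\v ril--R\"odl theorem (see~\cite{HN}). For any set $\sigma$ of integers $k\geq2$, there is an increasing map $A\to A$ on whose image the $k$th hypergraph is complete for $k\in\sigma$ and empty for $k\notin\sigma$. These maps give continuum many points of $\X^{1,1}_G$ fixed by the whole of $G$, so $G$ has no witness.

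Bodirsky, Pinsker and Tsankov~\cite{BPT} asked whether every finitely homogeneous structure has a finitely homogeneous Ramsey expansion. We do not answer this, but Corollary~\ref{4.4} and Lemmas~\ref{2.2} and~\ref{5.2} show that removing the Ramsey hypothesis from our results is exactly the $\omega$-categorical version of their question.

\begin{corollary}\label{5.4}
Every reduct of every finitely homogeneous structure has a polymorphism clone with automatic homeomorphicity if and only if every finitely homogeneous structure has an $\omega$-categorical Ramsey expansion. The same holds for endomorphism monoids.
\end{corollary}

\end{document}
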